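\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathbb S}
\newcommand{\ind}{\mathrel{\bot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm M}

\begin{document}

\title{Conditional Independence is Classical or Free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional independence has been axiomatized by the semigraphoid laws, by conditional products, and by Simpson's independent pullbacks. Stein showed that every Markov category with conditionals supplies a model of Simpson's axioms. We ask which models are possible when sample spaces are von Neumann algebras with faithful states, the common setting of classical and quantum probability.

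Consider any class of tracial, or more generally almost periodic, sample spaces that is closed under subalgebras. We prove that a semigraphoid on this class which has independent extensions and implies conditional uncorrelatedness is one of two relations. Either all the algebras are commutative and it is classical conditional independence, or it is Voiculescu's freeness with amalgamation. No product operation, functoriality or uniqueness of joint laws is assumed. It follows that the category of all noncommutative sample spaces has exactly one independent pullback structure, given by freeness, and that finite-dimensional quantum probability has none.
\end{abstract}

\section{Introduction}

In the random variable picture of probability, one works on a sample space and extends it whenever fresh randomness is needed. Simpson \cite{simpson:independence,simpson:atomic} isolated the structure behind this practice: a class of \emph{independent squares} in the category of sample spaces, together with universal ones called \emph{independent pullbacks}. Stein \cite{stein} proved that the sample spaces of any Markov category with conditionals carry such a structure. His examples include discrete, Borel and Gaussian probability, nondeterminism and fresh names.

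These results produce models of the axioms. They do not say how many models there are. In general an independence structure is additional data. For instance, graphs can be amalgamated by adding no new edges or by adding all of them \cite[Example~2.10]{dkr}. For probability this raises two questions. Once random variables and their expectations are fixed, what can conditional independence be? And can it exist when random variables do not commute?

We answer both questions for von Neumann algebras with faithful states. Our axioms are isomorphism invariance, the semigraphoid laws, the existence of independent extensions, and the requirement that independent variables be conditionally uncorrelated. Only the last of these mentions expectations, and it concerns products of two variables. Nevertheless the axioms determine all mixed moments. The presence of a single qubit among the sample spaces forces independence to be \emph{freeness} over every base. Concretely,
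\begin{enumerate}
\item we define theories of sample spaces and conditional independence on them (Section~\ref{sec:spaces}), and describe the classical and free models (Section~\ref{sec:examples});
\item we prove that freeness is the only conditional independence on any theory containing a noncommutative tracial, finite-dimensional or, more generally, almost periodic sample space (Theorem~\ref{thm:main} in Section~\ref{sec:main});
\item we deduce that Simpson's axioms have exactly one model on the category of all noncommutative sample spaces, and none on its finite-dimensional part (Section~\ref{sec:ip}). In particular, the latter is not the category of sample spaces of any Markov category with conditionals.
\end{enumerate}

Three lines of earlier work are relevant.

\paragraph{Noncommutative sample spaces}
Every map of classical sample spaces has a Bayesian inverse. For an inclusion of operator algebras, the corresponding property is the existence of a state-preserving conditional expectation \cite{takesaki,gprr}. We therefore take these inclusions as our morphisms.

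\paragraph{Conditional independence}
The semigraphoid laws go back to Dawid \cite{dawid}, and conditional products to Dawid and Studen\'y \cite{dawidstudeny}. In a Markov category, a square of sample spaces is independent exactly when it satisfies the dagger equation $gf^\dagger=v^\dagger u$ of Di Meglio and Perrone \cite{stein,dhlps}. For operator algebras this equation is Popa's commuting square condition, which is also used as a definition of conditional independence \cite{koestler}. It does not give a semigraphoid (Example~\ref{ex:tensor}). Vanishing of quantum conditional mutual information does \cite{leiferpoulin}, but it is a relation between tensor factors only. Independence relations between arbitrary subalgebras have been considered in model theory by Goldbring, Hart and Sinclair \cite{ghs} and by Jekel \cite{jekel}, who discusses the axioms satisfied by freeness. We prove a converse: axioms of this kind imply freeness.

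\paragraph{Uniqueness theorems}
Speicher \cite{speicher}, Ben Ghorbal and Sch\"urmann \cite{bgs} and Muraki \cite{muraki} classified unconditional notions of independence. In the unital case only the tensor product and the free product occur. These theorems start from a product operation on all algebras with linear functionals, which is either given by universal moment formulas or functorial for all homomorphisms. Bloch and Fritz \cite{blochfritz} recently characterized classical relative products by naturality. We start from a relation instead, on an arbitrary class of algebras and over varying, possibly noncommutative bases. That independent algebras have a uniquely determined joint law is part of the conclusion.

\section{Categories of Noncommutative Sample Spaces}\label{sec:spaces}

\subsection{Recap: von Neumann Algebras}

A \emph{sample space} is a von Neumann algebra $M$ with separable predual and a faithful normal state, which we always denote by $\varphi$. We put $\|x\|_2=\varphi(x^*x)^{1/2}$ and write $\sigma$ for the modular group. An \emph{embedding} is a normal unital $*$-homomorphism that preserves the states and intertwines the modular groups. By a \emph{subalgebra} we always mean a unital von Neumann subalgebra that is invariant under $\sigma$. The subalgebra generated by $A$ and $B$ is $A\vee B$. When $\varphi$ is a trace, $\sigma$ is trivial and all conditions involving it can be ignored.

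We use the following standard facts \cite{takesaki,takesakibook}.
\begin{enumerate}
\item Subalgebras $A\subseteq M$ are exactly the ranges of state-preserving normal conditional expectations $E_A$. The map $E_A$ is $A$-bimodular, commutes with $\sigma$, and is the orthogonal projection for $\|\cdot\|_2$.
\item The fixed points of $\sigma$ form the \emph{centralizer} $M_\varphi$, which consists of the $x$ with $\varphi(xm)=\varphi(mx)$ for all $m$. It contains the centre of every subalgebra. Conjugation by a unitary in $M_\varphi$ is an automorphism of the sample space.
\item Two sample spaces generated by families with the same $*$-moments are isomorphic, by an isomorphism matching the families.
\item An \emph{eigenoperator} is an element with $\sigma_t(v)=\lambda^{it}v$ for some $\lambda>0$ and all $t$. It satisfies $\varphi(vm)=\mu\varphi(mv)$ for all $m$, where $\mu>0$ depends only on $\lambda$, and $\mu=1$ only for $\lambda=1$. The partial isometry in its polar decomposition is an eigenoperator for the same $\lambda$.
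\end{enumerate}
A sample space is \emph{almost periodic} if it is generated by eigenoperators. This includes all tracial and all finite-dimensional sample spaces, and $B(H)$ with any faithful density matrix. Tensor products carry the product state, and $\Mat_n$ denotes the matrix algebra with its normalized trace.

\subsection{Theories and Conditional Independence}

\begin{definition}
A \emph{theory} is a nonempty class $\K$ of sample spaces that is closed under isomorphisms and subalgebras. Its \emph{category of sample spaces} $\S(\K)$ is the opposite of the category of its members and all embeddings between them.
\end{definition}

An \emph{extension} of $C$ is a member of $\K$ containing $C$ as a subalgebra. A \emph{$C$-embedding} between extensions is one that fixes $C$. An \emph{amalgam} of extensions $A,B$ is a pair of $C$-embeddings of them into a third extension. We usually identify $A$ and $B$ with their images.

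\begin{definition}
A \emph{conditional independence} on $\K$ is a relation $A\ind_C B$, between subalgebras $C\subseteq A,B$ of members of $\K$, with the following properties.
\begin{description}
\item[\textbf{(CI1)}] It is preserved and reflected by embeddings.
\item[\textbf{(CI2)}] If $A\ind_C B$ then $B\ind_C A$.
\item[\textbf{(CI3)}] For $C\subseteq B_0\subseteq B$, we have $A\ind_C B$ if and only if $A\ind_C B_0$ and $A\vee B_0\ind_{B_0}B$.
\item[\textbf{(CI4)}] Any two extensions $A,B$ of $C$ have an amalgam in which $A\ind_C B$.
\item[\textbf{(CI5)}] If $A\ind_C B$ then $E_B(a)=E_C(a)$ for all $a\in A$.
\end{description}
\end{definition}

Axioms (CI2) and (CI3) are the semigraphoid laws of symmetry, decomposition, weak union and contraction. Axiom (CI5) is the dagger equation. It says that $E_C(ba)=E_C(b)E_C(a)$ for $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:basic}
A conditional independence has the following properties over each base $C$, which we omit from the notation.
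\begin{enumerate}
\item If $A\ind B$, $C\subseteq A_0\subseteq A$, $m\in A_0\vee B$ and $y\in A$, then
\begin{equation}\label{eq:local}
E_B(my)=E_B\big(m\,E_{A_0}(y)\big).
\end{equation}
\item If $A\ind B$ and $A\vee B\ind D$, then each of $A,B,D$ is independent of the join of the other two. We call such a triple \emph{jointly independent}.
\item If $A_1\ind B$ and $A_2\ind B$, possibly in different sample spaces, then $A_1\vee B$ and $A_2\vee B$ have an amalgam over $B$ in which $A_1,A_2,B$ are jointly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
1) By (CI2) and (CI3) we have $A\ind_{A_0}A_0\vee B$. So $E_{A_0\vee B}(my)=mE_{A_0}(y)$ by (CI5), and we apply $E_B$.

2) The second hypothesis gives $A\vee B\ind_B B\vee D$. Together with the first, this gives $A\ind B\vee D$. The case of $B$ is symmetric.

3) Choose the amalgam with $A_1\vee B\ind_B A_2\vee B$. Then $A_1\ind A_2\vee B$ by (CI3), and 2) applies.
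\end{proof}

Two amalgams of $A$ and $B$ \emph{have the same law} if there is an isomorphism between the two algebras $A\vee B$ which is the identity on $A$ and on $B$. A relation is \emph{stationary} if any two independent amalgams of the same extensions have the same law. Stationarity is not among our axioms. When it holds, it makes half of (CI3) redundant.

\begin{lemma}\label{lem:stationary}
A stationary relation satisfying (CI1), (CI4) and the `if' direction of (CI3) also satisfies its `only if' direction.
\end{lemma}
\begin{proof}
Let $A\ind_C B$ and $C\subseteq B_0\subseteq B$. Using (CI4) twice, build a second amalgam of $A$ and $B$ in which $A\ind_C B_0$ and $A\vee B_0\ind_{B_0}B$. It is independent over $C$, so it has the same law as the first. Now apply (CI1).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Classical probability]\label{ex:classical}
For the theory of all commutative sample spaces, $L^\infty$ gives an equivalence between $\S(\mathbf{BorelStoch})$ and $\S(\K)$. The finite-dimensional commutative sample spaces correspond to $\mathbf{FinProb}$. Classical conditional independence is defined by the equation in (CI5). It satisfies the semigraphoid laws \cite{dawid} and is stationary, because it determines $\varphi(ab)$. It satisfies (CI4) on exactly those commutative theories that are closed under relative products \cite{stein}.
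\end{example}

Call $x$ \emph{centred} over $C$ if $E_C(x)=0$. Subalgebras $A,B\supseteq C$ are \emph{free over $C$} if every nonempty product of centred elements taken alternately from $A$ and $B$ is centred \cite{voiculescu}. Any two extensions of $C$ have a free amalgam, their \emph{amalgamated free product} \cite{voiculescu,ueda}. Freeness determines all mixed moments recursively, so it is stationary. The following is known in substance \cite{nss,jekel}.

\begin{proposition}[Free probability]\label{prop:free}
Freeness is a conditional independence on every theory that is closed under amalgamated free products. Examples are the theory of all sample spaces and the theory of all tracial ones.
\end{proposition}
\begin{proof}
In the appendix.
\end{proof}

The usual independence of quantum systems is not an example.

\begin{example}[Tensor independence]\label{ex:tensor}
Let $A=\C^2$ be generated by a fair sign $e$, let $B=\Mat_2$, and suppose that $A\ind_\C B$ in $A\otimes B$. Let $z\in B$ be a rank one projection and $D=\C z+\C(1-z)$. By (CI3) we have $A\vee D\ind_D B$. Applying (CI3) again, with $A_0=D\vee\{ez\}$, gives $A\vee D\ind_{A_0}A_0\vee B$. But $A_0\vee B=A\otimes B$, so
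\[ E_{A_0\vee B}(e)=e\neq ez=E_{A_0}(e), \]
contradicting (CI5). In particular the commuting square relation fails (CI3).
\end{example}

\section{The Independence Structure is Unique}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ind$ be a conditional independence on a theory $\K$.
\begin{enumerate}
\item If all members of $\K$ are commutative, then $\K$ is closed under relative products and $\ind$ is classical conditional independence.
\item If $\K$ has a noncommutative almost periodic member, then $\K$ is closed under amalgamated free products, and $A\ind_C B$ holds if and only if $A$ and $B$ are free over $C$.
\end{enumerate}
\end{theorem}

The two cases exhaust the theories of almost periodic sample spaces, and so in particular the tracial theories. In the second case the other members of $\K$ are arbitrary.

The first case is immediate. For the second, we test an algebra $B$ with an independent coin $e$. We show that $b\mapsto E_B(ebe)$ does not depend on the joint law of $e$ and $B$, and that it is idempotent. A change of base then identifies this map with $E_C$. Finally we pass from this second-order information to all moments.

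\textbf{Notation:} Until Section~\ref{sec:proof} we fix a base $C\in\K$. All algebras and embeddings are over $C$, and we write $\ind$ for $\ind_C$ and $E$ for $E_C$. We let $Z$ be the centre of $C$, and put
\[ x^\circ=x-E(x),\qquad R(A)=C'\cap A_\varphi. \]
The algebra $Z$ is central in $R(A)$. Any subset of $R(A)$ generates together with $C$ a $\sigma$-invariant algebra, that is, a subalgebra in our sense. For $B\subseteq M$, the map $E_B$ sends $R(M)$ into $R(B)$. In particular $E$ sends it into $R(C)=Z$. Testing against elements of $C$ shows that
\begin{equation}\label{eq:trace}
E(xm)=E(mx)\qquad(x\in R(M),\ m\in M).
\end{equation}

\subsection{Covariances}

\begin{proposition}\label{prop:cov}
Let $A\ind B$ and $b\in B$. For centred $x,y\in R(A)$ put $\beta(x,y)=E_B(xby)$. Then
\begin{enumerate}
\item $\beta(x,y)$ commutes with $Z$;
\item $\beta(x,y)E(x'y')=\beta(x',y')E(xy)$ for all centred $x,y,x',y'\in R(A)$.
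\end{enumerate}
\end{proposition}
\begin{proof}
1) Let $z\in Z$ be a projection and $A_0=C\vee\{zx\}$. Then $A_0(1-z)=C(1-z)$. Hence $E_{A_0}(y)(1-z)$ is a centred element of $C$, and so it is zero. By \eqref{eq:local},
\[ z\beta(x,y)(1-z)=E_B\big(zxb\,E_{A_0}(y)(1-z)\big)=0. \]
The same holds with $z$ and $1-z$ exchanged, so $\beta(x,y)$ commutes with $z$.

2) Let $p\in R(A)$ be a projection and $A_0=Cp+C(1-p)$. Every centred element of $A_0$ has the form $p^\circ c$ with $c\in C$. Writing $E_{A_0}(y)=p^\circ c$, we obtain $E(p^\circ y)=E(p^\circ p^\circ)c$ and, by \eqref{eq:local}, $\beta(p^\circ,y)=\beta(p^\circ,p^\circ)c$. Therefore
\begin{equation}\label{eq:eigen}
\beta(p^\circ,y)\,E(p^\circ p^\circ)=\beta(p^\circ,p^\circ)\,E(p^\circ y).
\end{equation}

Take a pure state of the $C^*$-algebra $Z'\cap B$, and extend it to a state $\omega$ of $B$. Since $Z$ is central in $Z'\cap B$, we have $\omega(mz)=\omega(m)\omega(z)$ for $m\in Z'\cap B$ and $z\in Z$. Let $H$ be the Hilbert space obtained by separation and completion from the centred elements of $R(A)$, with the form $\langle x,y\rangle=\omega(E(xy^*))$. The Cauchy--Schwarz inequality for the state $\omega\circ E_B$, together with (CI5), gives
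\[ |\omega(\beta(x,y^*))|\le\|b\|\,\|x\|_H\|y\|_H. \]
So $\omega(\beta(x,y^*))=\langle Tx,y\rangle$ for a bounded operator $T$ on $H$.

Call $\xi$ an eigenvector if $T\xi\in\C\xi$. Applying $\omega$ to \eqref{eq:eigen} and using 1), we see that $p^\circ$ is an eigenvector for every projection $p$. Now observe that if $\xi,\xi'$ are nonzero and $\xi$, $\xi'$, $\xi-\xi'$ are all eigenvectors, then $\xi$ and $\xi'$ have the same eigenvalue.

Let $x\in R(A)$ be self-adjoint, with spectral projections $p_s=1_{(-\infty,s]}(x)$. Differences of these nested projections are projections. By the observation, all $p_s^\circ$ lie in one eigenspace of $T$. Since $x$ is a norm limit of linear combinations of the $p_s$, the vector $x^\circ$ lies there too. Thus all centred self-adjoint elements are eigenvectors. They are closed under differences and span a dense subspace, so the observation shows that $T$ is a scalar.

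It follows that $\omega$ vanishes on $\beta(x,y)E(x'y')-\beta(x',y')E(xy)$. This element lies in $Z'\cap B$, and pure states separate points.
\end{proof}

\subsection{Coins}\label{sec:coins}

In this subsection and the next, we assume that $\K$ contains
\[ F=C\otimes\C^2, \]
where $\C^2$ has weights $t,1-t$ for some fixed $0<t<1$. Let $p\in\C^2$ be the projection of weight $t$, and put $e=(p-t)/\sqrt{t(1-t)}$. This is an invertible self-adjoint element of $R(F)$ with
\[ E(e)=0,\qquad E(e^2)=1. \]
A \emph{coin} is the image of $e$ under a $C$-embedding of $F$. It is \emph{fair} if $t=1/2$, in which case $e^2=1$. For a coin $e$ we write $F_e=C\vee\{e\}$, and abbreviate $F_e\ind B$ to $e\ind B$. By (CI4), we can adjoin an independent coin to any extension.

\begin{proposition}\label{prop:eta}
For each extension $B$, the map $\eta_B(b)=E_B(ebe)$ is the same for all coins $e\ind B$. It has the following properties.
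\begin{enumerate}
\item If $A\ind B$ and $x,y\in R(A)$ are centred, then $E_B(xby)=E(xy)\,\eta_B(b)$.
\item The maps $\eta$ commute with $C$-embeddings, and $E_{B_0}\eta_B=\eta_{B_0}E_{B_0}$ for $C\subseteq B_0\subseteq B$. In particular $E\eta_B=E$.
\item $\eta_B$ is idempotent.
\item Its range $D(B)$ is the subalgebra $B\cap\{e\}'$, for any coin $e\ind B$.
\item There is a projection $q\in Z$, the same for all $B$, such that $\eta_B(x)=qx$ for all centred $x\in R(B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) Given $A\ind B$ and $e\ind B$, Lemma~\ref{lem:basic}(3) lets us assume that $A\vee F_e\ind B$, without changing either joint law. Proposition~\ref{prop:cov} with $x'=y'=e$ gives $E_B(xby)=E(xy)E_B(ebe)$. Taking $x=y$ to be a second coin shows that $\eta_B$ is well defined.

2) Invariance under isomorphisms follows from (CI1). Let $B_0\subseteq B$ and $e\ind B$. By (CI3) we have $e\ind B_0$ and $F_e\vee B_0\ind_{B_0}B$. So (CI5) gives $E_B(ebe)=E_{B_0}(ebe)$ for $b\in B_0$. For $b\in B$ it gives
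\[ E_{B_0}(ebe)=E_{B_0}\big(eE_{F_e\vee B_0}(b)e\big)=\eta_{B_0}(E_{B_0}(b)). \]

3) Choose coins $e_2\ind B$ and $e_1\ind N$, where $N=F_{e_2}\vee B$. Then $F_{e_1},F_{e_2},B$ are jointly independent. The element $x=e_1e_2$ is centred by (CI5). Also $E(xx^*)=E(e_1^2e_2^2)=1$ by \eqref{eq:trace} and (CI5). Using 1) and 2),
\begin{align*}
\eta_B(b)&=E_B(e_1e_2\,b\,e_2e_1)=E_B(\eta_N(e_2be_2))\\
&=\eta_B(E_B(e_2be_2))=\eta_B(\eta_B(b)).
\end{align*}

4) If $b$ commutes with $e$, then $\eta_B(b)=bE_B(e^2)=b$. Conversely, since $e$ lies in the centralizer and $E_B(e^2)=1$, we have
\[ \|eb-be\|_2^2=2\varphi(b^*b)-2\,\mathrm{Re}\,\varphi(b^*\eta_B(b)). \]
This vanishes if $\eta_B(b)=b$.

5) The map $\eta_B$ preserves $R(B)$ and sends centred elements to centred elements. Put $q=E(e\,\eta_F(e))\in Z$. Let $e\ind B$, and let $x,y\in R(B)$ be centred. Applying 1) to $B\ind F_e$ gives $E_{F_e}(xey)=E(xy)\eta_{F_e}(e)$. Hence
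\[ E(\eta_B(x)y)=E(exey)=qE(xy). \]
Taking $y=(\eta_B(x)-qx)^*$ and using faithfulness yields $\eta_B(x)=qx$. By 3) we have $q^2e=qe$. So $q$ is an idempotent of the commutative algebra $Z$, hence a projection.
\end{proof}

The equation $q^2=q$ is analogous to the constraints that associativity puts on the coefficients of a universal product \cite{speicher}. The next step has no such analogue, because it changes the base. It is the general form of Example~\ref{ex:tensor}.

\begin{proposition}\label{prop:comm}
For every extension $B$, the algebra $qR(B)$ is commutative.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:eta}(5) we have $qR(B)\subseteq D(B)$. Let $g\in qR(B)$ be a projection, put $C_1=C\vee\{g\}$, and take a coin $e\ind B$. Then $e$ commutes with $C_1$, and $E_{C_1}(e)=0$. By (CI3),
\[ F_e\vee C_1\ind_{C_1}B. \]
Apply Proposition~\ref{prop:cov}(1) over the base $C_1$, with $x=y=e$. It shows that every $\eta_B(b)$ commutes with the centre of $C_1$, which contains $g$. So $g$ commutes with $D(B)$, and in particular with $qR(B)$. This algebra is generated by its projections.
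\end{proof}

The projection $q$ describes $\eta_B$ only on $R(B)$, which may be much smaller than $B$. Its vanishing nevertheless determines $\eta_B$ everywhere.

\begin{proposition}\label{prop:qzero}
If $q=0$, then $\eta_B=E$ for every extension $B$.
\end{proposition}
\begin{proof}
Put $D=D(B)$. By Proposition~\ref{prop:eta}(2) we have $\eta_D=\id$, so every $C$-embedding of $D$ into an extension $N$ lands in $D(N)$.

Take embeddings $i_1,i_2$ of $D$ with independent images, and let $N$ be the join of these images. Then $D(N)=N$. Choose a coin $e\ind N$, with projection $p$, and put $N_1=F_e\vee N$. The projection $p$ commutes with $N$, is fixed by $\sigma$, and satisfies $E_N(p)=t$. Therefore
\[ j(d)=p\,i_1(d)+(1-p)\,i_2(d) \]
defines a third $C$-embedding $D\to N_1$.

Let $d\in D$ and $h=i_1(d)-i_2(d)$. Both $h$ and $ph=j(d)-i_2(d)$ lie in $D(N_1)$, and hence so does $eh$. By Proposition~\ref{prop:eta}(4), the map $\eta_{N_1}$ is $D(N_1)$-bimodular. Thus
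\[ eh=\eta_{N_1}(eh)=\eta_{N_1}(e)\,h=qeh=0. \]
So $i_1(d)=i_2(d)$, and (CI5) gives $d=E(d)$. We have shown that $D=C$. Hence $\eta_B=E\eta_B=E$.
\end{proof}

\subsection{From Coins to Freeness}

We first show that coins are free. In the second half of the proof we rotate one algebra infinitesimally against the other, an idea taken from Voiculescu's liberation process \cite{liberation}.

\begin{proposition}\label{prop:coinfree}
Suppose that $q=0$. For every coin $e\ind B$, every $k\ge1$ and all centred $b_1,\dots,b_{k-1}\in B$,
\begin{equation}\label{eq:coinfree}
E_B(e\,b_1\,e\cdots b_{k-1}\,e)=0.
\end{equation}
Consequently $F_e$ and $B$ are free over $C$.
\end{proposition}
\begin{proof}
The last claim follows from \eqref{eq:coinfree}, because the centred elements of $F_e$ are those of $eC$. We prove \eqref{eq:coinfree} by induction on $k$, for all $e$ and $B$ at once. The case $k=1$ is (CI5). Let $k\ge2$, fix the $b_i$, and write $w(e)=eb_1e\cdots b_{k-1}e$.

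\emph{Step 1: $E_B(w(e))$ is the same for all coins $e\ind B$.} Let $e_1,e_2$ be two such coins, with projections $p_1,p_2$. By Lemma~\ref{lem:basic}(3), we may assume that $F_{e_1},F_{e_2},B$ are jointly independent.

By \eqref{eq:trace} and $E(p_1)=E(p_2)$, the value of $E$ on an alternating word in $p_1,p_2$ depends only on its length. So $E$ is invariant under exchanging $e_1$ and $e_2$ in any polynomial. With $s=e_1+e_2$, this gives $E(s^n(e_1-e_2))=0$ for all $n\ge0$. Thus $e_1-e_2$ is orthogonal to $C\vee\{s\}$. Applying \eqref{eq:local} to $F_{e_1}\vee F_{e_2}\ind B$, we obtain
\[ E_B\big(s\,b_1\cdots s\,b_{k-1}\,(e_1-e_2)\big)=0. \]

Expand this product. A term containing both coins has, up to sign, the form
\[ m_0\,e_1\,m_1\,e_1\cdots e_1\,m_r \]
with $1\le r<k$ and $m_i\in F_{e_2}\vee B$. Each of $m_1,\dots,m_{r-1}$ is either a single $b_i$ or a word $b_ie_2\cdots e_2b_l$ with fewer than $k$ coins. These elements are centred, by the induction hypothesis for $e_2\ind B$. So $E_B$ kills the term, by the induction hypothesis for $e_1\ind F_{e_2}\vee B$. The two remaining terms give $E_B(w(e_1))=E_B(w(e_2))$.

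\emph{Step 2: this common value is zero.} Put $N=F_e\vee B$, take a coin $f\ind N$, and let $u=\exp(i\varepsilon f)$ for real $\varepsilon$. By Lemma~\ref{lem:basic}(2) we have $F_e\vee F_f\ind B$. Hence $ueu^*$ is a coin independent of $B$. By Step 1, $E_B(w(ueu^*))$ is constant in $\varepsilon$.

The word $w=w(e)$ has $2k-1$ letters and $2k$ gaps, counting the two ends. Number the gaps $0,\dots,2k-1$. Then $w(ueu^*)$ arises by inserting $\exp((-1)^j i\varepsilon f)$ into gap $j$, for each $j$. Its coefficient of $\varepsilon^2$ is
\[ -\tfrac12\sum_j w_{jj}-\sum_{j<l}(-1)^{j+l}w_{jl}, \]
where $w_{jl}$ has $f$ inserted into gaps $j$ and $l$, and $w_{jj}$ has $f^2$ inserted into gap $j$.

By Proposition~\ref{prop:qzero}, $E_N(fmf)=E(m)$ for all $m\in N$. In particular $E_N(w_{jj})=w$. Every nonempty proper contiguous subword of $w$ has fewer than $k$ coins, and so is centred by induction. Thus $E_N(w_{jl})=0$ for $j<l$, with the single exception $E_N(w_{0,2k-1})=E(w)$. Applying $E_B$, we find
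\[ -k\,E_B(w)+E(w)=0. \]
Applying $E$ gives $(k-1)E(w)=0$. Hence $E(w)=0$, and then $E_B(w)=0$.
\end{proof}

\begin{proposition}\label{prop:allfree}
Suppose that the coins are fair and $q=0$. Then $A\ind B$ implies that $A$ and $B$ are free over $C$. Moreover $C\otimes\Mat_4\in\K$.
\end{proposition}
\begin{proof}
We show by induction on $k$ that $E_B(w)=0$ for every word
\[ w=a_1b_1a_2\cdots b_{k-1}a_k \]
with centred $a_i\in A$ and $b_i\in B$. This implies freeness. The case $k=1$ is (CI5), so let $k\ge2$.

Take a coin $e\ind A\vee B$. Then $F_e\vee A\ind B$. Let $A_0$ be the commutant of $e$ in $F_e\vee A$, so that $E_{A_0}(x)=\frac12(x+exe)$ for $x\in F_e\vee A$. The elements $x_i=a_i+ea_ie$ lie in $A_0$, and $a_k-ea_ke$ is orthogonal to $A_0$. By \eqref{eq:local},
\[ E_B\big(x_1b_1\cdots x_{k-1}b_{k-1}\,(a_k-ea_ke)\big)=0. \]
In the expansion, the only term without $e$ is $w$. In any other term, the subword between two consecutive occurrences of $e$ is either a single $a_i$, or a subword of $w$ that begins and ends in $B$. These subwords are centred by induction. Proposition~\ref{prop:coinfree}, applied to $e\ind A\vee B$, shows that $E_B$ kills the term. Hence $E_B(w)=0$.

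For the last claim, take three jointly independent coins. They are self-adjoint unitaries commuting with $C$. By freeness, every nonempty reduced word in them is centred. So together with $C$ they generate $C\otimes L(G)$, where $L(G)$ is the tracial von Neumann algebra of $G=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$. All nontrivial conjugacy classes of $G$ are infinite. Thus $L(G)$ is a $\mathrm{II}_1$ factor, and it contains $\Mat_4$ unitally.
\end{proof}

\subsection{Proof of the Classification}\label{sec:proof}

It remains to find a fair coin with $q=0$ over every base.

\begin{lemma}\label{lem:centralizer}
If $\K$ has a noncommutative almost periodic member, then it has a member with noncommutative centralizer.
\end{lemma}
\begin{proof}
Suppose that all centralizers are commutative. The given member then has an eigenoperator outside its centralizer. Taking its polar part, and the adjoint if necessary, we find a nonzero partial isometry $v$ which is an eigenoperator with $\mu<1$. Put $p=v^*v$ and $r=vv^*$, so that $\varphi(r)=\mu\varphi(p)$.

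Take two copies of this member that are independent over $\C$, and mark them by subscripts. The element $x=v_1v_2^*$ lies in the centralizer, so it is normal. Since $xx^*\le r_1$ and $x^*x\le r_2$, and since $r_1,r_2$ commute, we get $xx^*\le r_1r_2$. But (CI5) gives
\begin{align*}
\varphi(xx^*)&=\mu\varphi(p_2p_1)=\mu\varphi(p)^2\\
&>\mu^2\varphi(p)^2=\varphi(r_1r_2),
\end{align*}
a contradiction.
\end{proof}

\begin{lemma}\label{lem:qubit}
If $\K$ has a member with noncommutative centralizer, then $\Mat_2\in\K$.
\end{lemma}
\begin{proof}
Work over the base $\C$, where $R(B)=B_\varphi$ and $q\in\{0,1\}$. A nontrivial projection in a centralizer provides coins of some weight $t$. Proposition~\ref{prop:comm} shows that $q=0$, whichever weight is used. By Proposition~\ref{prop:coinfree}, for every $n$ some member of $\K$ has in its centralizer $n$ projections of weight $t$, each free from the join of the preceding ones.

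Bercovici and Voiculescu \cite[Theorem~7.4]{bv} proved that every atom of a free convolution $\nu\boxplus\nu'$ has mass $\nu(\{a\})+\nu'(\{a'\})-1$ for some $a,a'$. So adding one more of these projections to their sum lowers the mass of the largest atom by at least $\min(t,1-t)$, until no atom is left. For large $n$ the sum therefore has an atomless law, and so it has a spectral projection of weight $1/2$. Thus $\K$ has fair coins over $\C$. Proposition~\ref{prop:allfree} gives $\Mat_4\in\K$, and hence $\Mat_2\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with case 2. Note first that
\begin{quote}
$(*)$ if $C\otimes\Mat_2\in\K$, then there are fair coins over $C$, and $q=0$.
\end{quote}
Indeed, the diagonal matrices provide the coin. We have $1\otimes\Mat_2\subseteq R(C\otimes\Mat_2)$, so $q\otimes\Mat_2$ is commutative by Proposition~\ref{prop:comm}. This forces $q=0$.

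Now let $C\in\K$ be arbitrary. By Lemmas~\ref{lem:centralizer} and \ref{lem:qubit} and (CI4), some $P\in\K$ contains both $C$ and $\Mat_2$ as subalgebras. The modular group is trivial on $\Mat_2$, so $\Mat_2\subseteq P_\varphi$, and $P_0=\Mat_2'\cap P$ is a subalgebra. We have $P=P_0\otimes\Mat_2$. The state is the product state, because $y\mapsto\varphi(xy)$ is tracial on $\Mat_2$ for each $x\in P_0$.

By $(*)$, Proposition~\ref{prop:allfree} applies over $P_0$. It shows that $\K$ contains
\[ P_0\otimes\Mat_4\;\cong\;P\otimes\Mat_2\;\supseteq\;C\otimes\Mat_2. \]
By $(*)$ again, Proposition~\ref{prop:allfree} applies over $C$. So every independent amalgam over $C$ is free.

By (CI4), $\K$ is therefore closed under amalgamated free products. Conversely, a free amalgam has the same law as the independent amalgam provided by (CI4), since both are free. It is then independent by (CI1).

In case 1, (CI5) says that every independent amalgam is classically independent. The previous paragraph applies with relative products in place of free products.
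\end{proof}

\begin{corollary}
Suppose that a theory consists of finite-dimensional, or more generally injective, von Neumann algebras, and has a noncommutative almost periodic member. Then it has no conditional independence.
\end{corollary}
\begin{proof}
Otherwise it would contain $L(\mathbb Z_2*\mathbb Z_2*\mathbb Z_2)$, as in the proofs above. This algebra is not injective, because the group is not amenable.
\end{proof}

\section{Independent Pullbacks and Markov Categories}\label{sec:ip}

Simpson's axioms do not mention expectations, so they contain no counterpart of (CI5). We now derive it from them.

\subsection{Simpson's Axioms}

We state the axioms of \cite{simpson:atomic}, as presented in \cite{stein}, in the direction of embeddings. Write $(C;A,B;M)$ for a commuting square of embeddings $C\to A\to M$ and $C\to B\to M$. Suppose that some squares are designated as independent. An independent square $(C;A,B;P)$ is an \emph{independent pullback} if every independent square on the same span arises from it by a unique embedding $P\to M$.

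\begin{definition}
An \emph{independent pullback structure} on $\S(\K)$ is a class of independent squares with the following properties.
\begin{description}
\item[\textbf{(IP1)}] Squares in which $C\to B$ is an identity are independent.
\item[\textbf{(IP2)}] Independence is symmetric in $A$ and $B$.
\item[\textbf{(IP3)}] If $(C;A,B_0;M_0)$ and $(B_0;M_0,B;M)$ are independent, so is their composite $(C;A,B;M)$.
\item[\textbf{(IP4)}] If this composite is independent and the first square is an independent pullback, then the second square is independent.
\item[\textbf{(IP5)}] Every span $A\leftarrow C\to B$ has an independent pullback.
\end{description}
\end{definition}

A stationary conditional independence yields such a structure, in which a square is independent when its images are. Indeed, (IP1) follows from (CI1) and (CI4). By stationarity, the independent pullbacks are the independent squares with $P=A\vee B$. Axioms (IP2)--(IP5) then follow from (CI2)--(CI4).

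The converse fails for theories in which experiments cannot be repeated.

\begin{example}
Let $\K$ consist, up to isomorphism, of $\C$ and of $\C^2$ with weights $1/3,2/3$. Then $\S(\K)$ is equivalent to a two-element chain. Declaring all squares independent satisfies (IP1)--(IP5), and makes the coin independent of itself.
\end{example}

\begin{definition}
A theory \emph{has repetitions} if for all $C\subseteq A$ in $\K$, all $a\in A$ and all $\varepsilon>0$, there are $C$-embeddings $\iota_1,\dots,\iota_n$ of $A$ into a common extension with
\[ \Big\|\frac1n\sum_{j=1}^n\iota_j(a)-E_C(a)\Big\|_2<\varepsilon. \]
\end{definition}

This weak law of large numbers is a property of $\K$ alone.

\begin{proposition}\label{prop:ip}
Let $\S(\K)$ have an independent pullback structure. Define $A\ind_C B$ to mean that the square of inclusions is independent.
\begin{enumerate}
\item Suppose that every epimorphism in the category of embeddings is surjective. Then $\ind$ is stationary and satisfies (CI1)--(CI4), and a square is independent if and only if its images are.
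\item If $\K$ has repetitions, then the hypothesis of 1) holds, and so does (CI5).
\end{enumerate}
\end{proposition}
\begin{proof}
1) By (IP1) and (IP3), an independent square stays independent when followed by an embedding $M\to M'$. Let $(C;A,B;P)$ be an independent pullback. Two embeddings of $P$ that agree on $A\vee B$ induce the same independent square, so they are equal. By hypothesis, $P=A\vee B$. Hence an amalgam of this span is independent exactly when it has the same law as $P$.

In particular, if $C\to B$ is an isomorphism, then every square on the span is independent. Pasting with such squares shows that independence is invariant under isomorphisms of $C$, $A$ and $B$ (compare \cite[Lemma~2.15]{dkr}). This proves the statement about images, stationarity and (CI1). Axioms (CI2), (CI4) and the `if' direction of (CI3) follow from (IP2), (IP5) and (IP3). Lemma~\ref{lem:stationary} gives the other direction.

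2) If $C\subseteq A$ is an epimorphism, then the $\iota_j$ all coincide. So $a=E_C(a)$ for all $a\in A$, and 1) applies.

Now let $A\ind_C B$, $a\in A$ and $b\in B$. Choose $\iota_j\colon A\to N$ as in the definition of repetitions, and an amalgam with $N\ind_C B$. Then $\iota_j(A)\ind_C B$, so stationarity gives $\varphi(b\,\iota_j(a))=\varphi(ba)$ for all $j$. Averaging, we get
\[ |\varphi(ba)-\varphi(bE_C(a))|\le\varepsilon\|b\|. \]
Since $\varepsilon$ and $b$ are arbitrary, $E_B(a)=E_C(a)$.
\end{proof}

\begin{proposition}\label{prop:rep}
A theory $\K$ has repetitions in each of the following cases.
\begin{enumerate}
\item It is commutative and closed under relative products, or it is closed under amalgamated free products.
\item It is the theory of all finite-dimensional sample spaces.
\item Every chain $A_1\subseteq A_2\subseteq\cdots$ in $\K$ embeds compatibly into a member of $\K$, and $\S(\K)$ has an independent pullback structure whose independent squares are pushouts.
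\end{enumerate}
\end{proposition}
\begin{proof}
In case 1, take $n$ independent copies of $A$. The copies of $a-E_C(a)$ are orthogonal, so their mean has norm at most $\|a\|_2/\sqrt n$. Cases 2 and 3 are proved in the appendix.
\end{proof}

The third criterion is purely categorical. Its pushout condition holds for the sample spaces of every Markov category with conditionals \cite{stein}.

\subsection{Classification of Independent Pullbacks}

\begin{theorem}\label{thm:ip}
Let $\K$ be a theory with repetitions.
\begin{enumerate}
\item If $\K$ is commutative, then $\S(\K)$ has an independent pullback structure if and only if $\K$ is closed under relative products. The structure is unique, and is classical conditional independence.
\item If $\K$ has a noncommutative almost periodic member, then $\S(\K)$ has an independent pullback structure if and only if $\K$ is closed under amalgamated free products. The structure is unique, and is freeness.
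\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:ip} and Theorem~\ref{thm:main} give necessity and uniqueness. Example~\ref{ex:classical} and Proposition~\ref{prop:free} provide stationary conditional independences, which gives existence.
\end{proof}

For $\mathbf{FinProb}$ and $\S(\mathbf{BorelStoch})$, the first case is a version of the theorem of Bloch and Fritz \cite{blochfritz}. The second case has the following consequences.

\begin{corollary}
The category of all sample spaces and the category of all tracial sample spaces each have exactly one independent pullback structure. Its independent pullbacks are the amalgamated free products.
\end{corollary}

\begin{corollary}
The category of finite-dimensional sample spaces has no independent pullback structure. It is not equivalent to the category of sample spaces of any Markov category with conditionals.
\end{corollary}
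\begin{proof}
This theory has repetitions by Proposition~\ref{prop:rep}. It contains $\Mat_2$ and is not closed under free products, so Theorem~\ref{thm:ip} gives the first claim. The sample spaces of a Markov category with conditionals have an isomorphism-invariant independent pullback structure \cite{stein}, which an equivalence would transport.
\end{proof}

\section{Conclusion and Future Work}

The axioms of conditional independence were abstracted from classical probability, and have many models outside it. Among tracial and almost periodic probability theories, they admit only classical independence and freeness. In this setting the semigraphoid laws, together with independent extensions and uncorrelatedness, already imply the uniqueness that Simpson's universal property demands.

One case is not covered: theories that have noncommutative members, none of which is almost periodic. All their centralizers are commutative, so Proposition~\ref{prop:comm} gives no information about $q$. We do not know whether such a theory can have a conditional independence.

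By Proposition~\ref{prop:free}, noncommutative sample spaces form a site for Simpson's atomic sheaf logic, and by Theorem~\ref{thm:ip} its independence structure is determined by the site. It would be interesting to develop free probability in that logic, and to compare the laws of conditional independence that hold in the classical and in the free model.

\section{Appendix: Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Axioms (CI1), (CI2) and (CI4) are clear. Let $A$ and $B_0$ be free over $C$, and let $w$ be an alternating word of centred elements with at least one letter from $A$. We claim that
\begin{equation}\label{eq:block}
E_{B_0}(w)=0.
\end{equation}
By bimodularity we may assume that $w$ begins and ends in $A$. For $b\in B_0$, freeness then gives
\[ E_C(bw)=E_C\big((b-E_C(b))w\big)+E_C(b)E_C(w)=0. \]
This proves the claim, and with it (CI5).

For the `if' direction of (CI3), suppose in addition that $A\vee B_0$ and $B$ are free over $B_0$. Consider an alternating word in $A$ and $B$ whose letters are centred over $C$. Split each letter $b\in B$ as $E_{B_0}(b)+(b-E_{B_0}(b))$ and expand. The term with no summand of the second kind is centred over $C$, by freeness of $A$ and $B_0$. In any other term, the summands of the second kind cut the word into blocks. Each nonempty block contains a letter from $A$, and so satisfies \eqref{eq:block}. The term is therefore an alternating word in $A\vee B_0$ and $B$ whose letters are centred over $B_0$. It is killed by $E_{B_0}$, and hence by $E_C$.

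The `only if' direction follows from Lemma~\ref{lem:stationary}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}, case 2]
Embed $A$ block-diagonally in a full matrix algebra with the same density matrix $\rho$. We may thus assume that $A$ is a full matrix algebra. Let $z_1,\dots,z_k$ be the minimal central projections of $C$. They commute with $\rho$.

Write $z_iAz_i=C_i\otimes L_i$, where $C_i=z_iC$ and $L_i$ is its commutant. The expectation $E_C$ maps $L_i$ into the centre of $C_i$. Hence $E_C(c\otimes y)=\psi_i(y)c$ for a faithful state $\psi_i$ on $L_i$. So $z_i\rho$ is the tensor product of a positive element of $C_i$ and the density matrix of $\psi_i$.

Put $M=A\otimes(L_1\otimes\cdots\otimes L_k)^{\otimes n}$, with the product state. For $1\le j\le n$, let $u_j\in M$ be the unitary which, on the range of each $z_i\otimes1$, swaps $L_i\subseteq z_iAz_i$ with the copy of $L_i$ in the $j$-th additional factor. For $s\in\{\pm1\}^k$, let $z_s=\sum_i s_iz_i$. The unitaries $u_jz_s$ commute with $C$ and with the density matrix of $M$. Conjugation by them therefore defines $C$-embeddings $A\to M$.

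Averaging over $s$ replaces $a$ by $a'=\sum_i z_iaz_i$, and $E_C(a')=E_C(a)$. The element $a'-E_C(a)$ is a sum of terms $c\otimes y$ with $\psi_i(y)=0$. Conjugation by $u_j$ moves each such $y$ into the $j$-th additional factor. So the $n$ conjugates of $a'-E_C(a)$ are orthogonal. The mean of all $2^kn$ images of $a$ is thus within $\|a\|_2/\sqrt n$ of $E_C(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}, case 3]
Pushouts in $\S(\K)$ are pullbacks of embeddings. So in an independent square $(C;A,B;M)$, the images satisfy $A\cap B=C$. If $C\subseteq A$ is an epimorphism, then the two embeddings of $A$ in an independent square $(C;A,A;M)$ agree, and so $A=C$. Hence Proposition~\ref{prop:ip}(1) applies.

Given $C\subseteq A$, adjoin copies $A_1,A_2,\dots$ of $A$ one at a time, each independent over $C$ of the join of the earlier ones. By hypothesis they all lie in some $N\in\K$. Take a second copy $N'$ with $N\ind_C N'$. Any two of the algebras $A_i,A_j'$ are then independent.

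Fix $a\in A$. By stationarity, all inner products between its copies in two different algebras of this family have the same value $\kappa$. Let $m_n\in N$ and $m_n'\in N'$ be the means of the first $n$ copies. Then
\[ \|m_n-m_l'\|_2^2=(\|a\|_2^2-\kappa)\Big(\frac1n+\frac1l\Big). \]
Both sequences are bounded in operator norm, so they converge in $\|\cdot\|_2$ to a common element of $N\cap N'=C$. Since $E_C(m_n)=E_C(a)$ for all $n$, this limit is $E_C(a)$.
\end{proof}

\end{document}
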